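\documentclass[12pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sg}{\mathfrak S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Components of derived equivalent real varieties]{Connected components of derived equivalent real varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of connected components of the real locus is the first topological invariant of a smooth projective real variety. We show that, for varieties with real points, it is determined by the derived category in dimension at most two, and in no higher dimension. There are derived equivalent Calabi--Yau threefolds of which one has a connected real locus and the other has not. Moreover any two positive integers are the numbers of components of two derived equivalent varieties.
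\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a smooth projective variety over $\R$, and let $s(X)$ be the number of connected components of the manifold $X(\R)$. This number is a birational invariant, and it can be recovered from several algebraic objects attached to $X$. When $X(\R)$ is not empty, it is the dimension of $\CH_0(X)/2$ by a theorem of Colliot-Th\'el\`ene and Ischebeck \cite{CTI}. It is also the dimension of the unramified cohomology with coefficients in $\Z/2$, in any degree larger than $\dim X$ \cite{CTP}.

Can it be recovered from the bounded derived category $D^b(X)$ of coherent sheaves? This is the quantitative form, over $\R$, of Esnault's question on rational points of derived equivalent varieties (see \cite{AAFH}). The answer is positive for curves of genus one by the work of Antieau, Krashen and Ward \cite{AKW}. It is positive for K3 surfaces, for which Hassett and Tschinkel \cite{HaT} proved that $D^b(X)$ even determines the diffeomorphism type of $X(\R)$. In the negative direction, the counterexamples of \cite{ADPZ} over $\R$ concern categories twisted by a Brauer class. Those of \cite{AAFH} over $\Q$ are untwisted, but they come from a failure of the Hasse principle.

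We settle the question for varieties with real points in Theorem \ref{main}. The number $s(X)$ is a derived invariant for all surfaces, it is not one for threefolds, and in large dimension there is no relation at all between the numbers attached to two derived equivalent varieties. By Corollary \ref{forms}, the invariance fails even for two real forms of a single complex variety.

For surfaces, the difficulty is that an equivalence need not preserve the group of zero-cycles inside the Grothendieck group. It may exchange the Albanese and Picard varieties, as Mukai's transform does. We use the duality between these two varieties to express $s(X)$ by means of three groups which are preserved. In dimension three we use the equivalence, due to Hosono and Takagi \cite{HoT}, between the two Calabi--Yau threefolds attached to a linear system of quadrics in $\PP^4$. Over $\C$, such pairs are known to show that the fundamental group and the Brauer group are not derived invariants (see also \cite{Sch,Ad}). We choose a real system containing a definite quadric. Its singular members then form three sheets, and one threefold is related to all of them whereas the other lies over two disjoint ones. Arbitrary numbers of components are obtained from powers of this example, twisted by a covering.

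\vskip 5mm

The first section gathers the results on derived categories, zero-cycles and linear systems of quadrics on which we rely, and constructs the coverings. The second one contains the theorem, its corollary and the proofs.

\section{Preliminaries}

A \emph{real variety} is a smooth, projective and geometrically connected variety over $\R$. Complex conjugation is denoted by $\sigma$. Two varieties over a field $K$ are \emph{derived equivalent} if there is a $K$-linear exact equivalence between their bounded derived categories.

\subsection{Derived equivalences}

An object $\mathcal P$ of $D^b(X\times Y)$, called a kernel, defines a Fourier--Mukai functor $\Phi_{\mathcal P}:D^b(X)\to D^b(Y)$.

\begin{prop}[Orlov \cite{O1,O2}]\label{orlov}
Let $X$ and $Y$ be smooth projective varieties over a field $K$.
\begin{enumerate}
\item Every $K$-linear exact equivalence $D^b(X)\to D^b(Y)$ is of the form $\Phi_{\mathcal P}$.
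\item For a field extension $L$ of $K$, the functor $\Phi_{\mathcal P}$ is an equivalence if and only if $\Phi_{\mathcal P_L}$ is one.
\item The external product of the kernels of two equivalences is the kernel of an equivalence.
\end{enumerate}
\end{prop}

We need a twisted form of the last assertion. Let $B$ be a real variety and $B'\to B$ be an \'etale torsor under the symmetric group $\Sg_k$. For a real variety $X$, put
$$X_{B'}=(X^k\times B')/\Sg_k .$$
The action is free, so $X_{B'}$ is a real variety, fibred over $B$ with geometric fibre $X_\C^k$. The next statement is a relative version of the usual construction of equivalences between symmetric powers \cite{Pl}.

\begin{prop}\label{twist}
Let $X$ and $Y$ be real varieties, and assume that a coherent sheaf $\mathcal P$ on $X\times Y$ is the kernel of an equivalence. Then $X_{B'}$ and $Y_{B'}$ are derived equivalent.
\end{prop}

\begin{proof}
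The pull-back of $\mathcal P^{\boxtimes k}$ to $X^k\times Y^k\times B'$ is $\Sg_k$-equivariant. It descends to a sheaf on $X_{B'}\times_B Y_{B'}$, which defines a Fourier--Mukai functor $\Phi:D^b(X_{B'})\to D^b(Y_{B'})$. By Proposition \ref{orlov} we may extend the scalars to $\C$.

Let $p:X^k\times B'\to X_{B'}$ and $q:Y^k\times B'\to Y_{B'}$ be the quotient maps, and let
$$\Psi:D^b(X^k\times B')\to D^b(Y^k\times B')$$
be the product of $k$ copies of $\Phi_{\mathcal P}$ with the identity of $D^b(B')$. It is an equivalence. Flat base change and the projection formula give $\Phi\circ p_*\simeq q_*\circ\Psi$.

Let $F$ and $F'$ be complexes supported on $Y^k\times\{b'\}$, for a point $b'$ of $B'$. For $g\neq1$ the supports of $g^*F$ and $F'$ are disjoint, so that
$$\Hom(q_*F,q_*F')=\bigoplus_{g\in\Sg_k}\Hom(g^*F,F')=\Hom(F,F').$$
The same holds for $p_*$. Hence the maps
$$\Hom(\OO_x,\OO_{x'}[i])\to\Hom(\Phi\OO_x,\Phi\OO_{x'}[i])$$
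are bijective if the points $x,x'$ of $X_{B'}$ lie over the same point of $B$. If they do not, both sides vanish. Skyscraper sheaves form a spanning class, so $\Phi$ is fully faithful (\cite{Huy}, Propositions 1.49 and 3.17). Its image is therefore an admissible subcategory. This subcategory contains the image of $q_*$, and in particular all skyscraper sheaves, so its orthogonal is zero.
\end{proof}

\subsection{Zero-cycles}

For an abelian group $M$, let $M_{\rm div}$ be its largest divisible subgroup and let $\nu(M)$ be the index of $M_{\rm div}$ in $M$. A divisible subgroup of finite index is necessarily equal to $M_{\rm div}$. For instance, if $A$ is a real abelian variety then $\nu(A(\R))=s(A)$.

We write $A_0(X)$ for the group of zero-cycles of degree zero modulo rational equivalence.

\begin{thm}[Colliot-Th\'el\`ene and Ischebeck \cite{CTI}]\label{cti}
Let $X$ be a real variety with $X(\R)\neq\emptyset$. Then $A_0(X)$ is the direct sum of a divisible group and of $(\Z/2)^{s(X)-1}$.
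\end{thm}

Over $\C$ the group $A_0(X_\C)$ is divisible. Roitman's Theorem \cite{Ro} says that the Albanese map $A_0(X_\C)\to\Alb_X(\C)$, which is onto, is bijective on torsion subgroups. We use this through the following consequence.

\begin{prop}\label{alb}
For a real variety $X$, we have
$$\nu\big(A_0(X_\C)^\sigma\big)=\nu\big(\Pic^0(X_\C)^\sigma\big)=s(\Alb_X).$$
\end{prop}

\begin{proof}
By Roitman's Theorem, the kernel $T$ of the Albanese map is a $\Q$-vector space. Thus $H^1(\langle\sigma\rangle,T)=0$, and $A_0(X_\C)^\sigma$ maps onto $\Alb_X(\R)$ with divisible kernel $T^\sigma$. The inverse image of the neutral component is divisible, of index $s(\Alb_X)$.

It remains to see that dual real abelian varieties $A$ and $\hat A$ have the same number of real components. The group of components of $A(\R)$ is $H^1(\langle\sigma\rangle,\Lambda)$, where $\Lambda=H_1(A(\C),\Z)$. The two eigenspaces of $\sigma$ have the same rank, so
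$$\Lambda\simeq\Z^a\oplus\Z(1)^a\oplus\Z[\langle\sigma\rangle]^b,$$
where $\sigma$ acts on $\Z(1)$ by $-1$. The lattice of $\hat A$ is $\Hom(\Lambda,\Z(1))$, which is isomorphic to $\Lambda$.
\end{proof}

\subsection{Reye congruences and double symmetroids}

We identify quadratic forms in five variables with symmetric matrices. Let $P$ be a vector space of dimension five of such forms. Its \emph{Reye congruence} is the variety of unordered pairs
$$X_P=\big\{\{x,y\}\in\Sym^2\PP^4 \ :\ {}^t\!yAx=0\ \text{ for all } A\in P\big\}.$$

Let $\mathcal H\subset\PP^{14}$ be the hypersurface of singular quadrics. The variety of pairs formed by a quadric and a plane contained in it maps onto $\mathcal H$, and the Stein factorisation of this map is a normal double covering $\mathcal Y\to\mathcal H$, defined over $\Q$. A point of $\mathcal Y$ is a singular quadric together with a \emph{ruling}, that is a connected component of its variety of planes. There are two rulings in rank four and one in rank three. The \emph{symmetroid} of $P$ is $H_P=\mathcal H\cap\PP(P)$, and the \emph{double symmetroid} $Y_P$ is its inverse image in $\mathcal Y$.

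We call $P$ \emph{general} if its quadrics have no common complex zero, if $X_P$ is smooth of dimension three, and if $\PP(P)$ contains no complex quadric of rank at most two. These conditions hold on a non-empty Zariski open subset of the Grassmannian, by Bertini's Theorem and because the quadrics of rank at most two have codimension six.

\begin{thm}[Hosono and Takagi \cite{HoT}]\label{HT}
Let $P$ be general and defined over a subfield $K$ of $\C$. Then $X_P$ and $Y_P$ are smooth projective Calabi--Yau threefolds over $K$, and they are derived equivalent over $K$, with a coherent sheaf as kernel.
\end{thm}

\begin{proof}
For $K=\C$ this is the main theorem of \cite{HoT}, a general system being regular in the sense of that paper. The kernel is the ideal sheaf of a family of curves in $X_P\times Y_P$. This family is the restriction of an incidence variety independent of $P$, which expresses that the line joining $x$ and $y$ lies in one of the planes of the ruling. The incidence variety is defined over $\Q$. So the kernel is defined over $K$, and we conclude by Proposition \ref{orlov}.
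\end{proof}

\begin{rmk}\label{rulings}
The fibre of $\mathcal Y$ over a real quadric of rank four consists of real points if and only if the signature is $(4,0)$, $(0,4)$ or $(2,2)$. Indeed, the rulings are those of the smooth quadric surface over which the quadric is a cone. In signature $(2,2)$ both contain real lines. In signature $(3,1)$ or $(1,3)$ the two lines through a real point are conjugate, so $\sigma$ exchanges the rulings. In the definite case a line cannot meet its conjugate, since there is no real point, so $\sigma$ preserves each ruling.
\end{rmk}

\subsection{Coverings with a connected real locus}

The torsors to which Proposition \ref{twist} will be applied are given by the Godeaux--Serre construction \cite{Ser}. We control their real points by Seifert's approximation method \cite{Sei}.

\begin{prop}\label{cover}
Let $G$ be a non-trivial finite group. There exist a real surface $B$ and an \'etale $G$-torsor $B'\to B$ such that $B'(\R)$ is non-empty, connected, and maps onto $B(\R)$.
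\end{prop}

\begin{proof}
Let $W$ be the sum of four copies of the real regular representation of $G$, and $N=\dim W\geq 8$. The group preserves the orientation of $W$, and the fixed locus in $\PP^N=\PP(W\oplus\R)$ of an element $g\neq1$ has dimension at most $N/2\leq N-3$. Let $V=\PP^N/G$, and let $\Sigma\subset V$ be the image of these fixed loci. The open set $W^\circ\subset W$ on which $G$ acts freely is connected. Its quotient $\Omega=W^\circ/G$ is an orientable manifold, open in $V(\R)$.

Choose a wedge of circles in $\Omega$ whose fundamental group maps onto $G$. An open regular neighbourhood of it is an orientable handlebody. We may thus write this neighbourhood as $U\times\R^{N-3}$, where $U$ is an open handlebody of dimension three. Let $\rho:U\to\R$ be a smooth proper function, bounded below, having $0$ as a regular value, and such that $\{\rho\leq0\}$ is a compact handlebody onto which $U$ deformation retracts. Then $M=\rho^{-1}(0)\times\{0\}$ is a connected closed surface, and $\pi_1(M)$ maps onto $G$.

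Take a smooth function $\theta$ on $\R$ which vanishes only at $0$, with $\theta'(0)\neq0$ and $\theta(t)=1$ for $t\geq1$. Take also a smooth function $\chi$ with compact support in $U\times\R^{N-3}$, equal to $1$ where $\rho(u)+|z|^2\leq1$. The map
$$\varphi(u,z)=\big(\theta(\rho(u)+|z|^2),\ \chi(u,z)\,z\big)\in\R^{N-2}$$
extends to $V(\R)$ by the constant $(1,0)$. It vanishes exactly along $M$, and transversally.

Embed $V$ in a projective space in such a way that $V(\R)$ lies in an affine chart. The map $\varphi$ extends smoothly to this chart, and we approximate it by a polynomial map, in the $C^1$ topology near the compact set $V(\R)$. We homogenise the $N-2$ components to a common degree and perturb their real coefficients slightly. By Bertini's Theorem they then cut out on $V$ a smooth geometrically connected surface $B$, disjoint from $\Sigma$. If the approximation is close enough, $B(\R)$ lies in $\Omega$ and is isotopic to $M$ there.

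Let $B'$ be the inverse image of $B$ in $\PP^N$. It is a $G$-torsor over $B$, and $B'(\R)$ is the inverse image of $B(\R)$ in $W^\circ$. It maps onto $B(\R)$, and it is connected because $\pi_1(B(\R))$ maps onto $G$.
\end{proof}

\section{Connected components of derived equivalent real varieties}

We can now describe how the number of components behaves under derived equivalence.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item Let $X$ and $Y$ be derived equivalent real varieties of dimension at most two, both having real points. Then $s(X)=s(Y)$.
\item There exist Calabi--Yau threefolds $X$ and $Y$ over $\Q$, derived equivalent over $\Q$ with a coherent sheaf as kernel, such that $X(\R)$ is connected and $Y(\R)$ has two connected components.
\item For all integers $m,n\geq1$, there exist derived equivalent real varieties $X$ and $Y$ with $s(X)=m$ and $s(Y)=n$.
\end{enumerate}
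\end{thm}

\begin{rmk}
Multiplying the threefolds by a projective space, we see that the first assertion fails in every dimension at least three. The theorem compares non-empty real loci only. It makes no claim on the invariance of the existence of a real point.
\end{rmk}

The threefolds of the second assertion are not isomorphic over $\C$. We first show how to remove this feature.

\begin{cor}\label{forms}
There is a smooth projective complex variety with trivial canonical bundle which has two real forms, derived equivalent over $\R$, of which one has a connected real locus and the other a real locus with four components.
\end{cor}

\begin{proof}
Let $X$ and $Y$ be the threefolds of Theorem \ref{main}, viewed over $\R$. Apply Proposition \ref{twist} with $k=2$ to the torsor $B'=\Spec\C$ over $B=\Spec\R$. The varieties $X_{B'}$ and $Y_{B'}$ are the Weil restrictions of $X_\C$ and $Y_\C$. Their real loci are $X(\C)$ and $Y(\C)$, which are connected. The varieties
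$$X\times X\times Y_{B'}\qquad\text{and}\qquad Y\times Y\times X_{B'}$$
are derived equivalent, they are both real forms of $X_\C^2\times Y_\C^2$, and their real loci have one and four components respectively.
\end{proof}

\begin{rmk}
By \cite{CTI,CTP}, the two threefolds also show that $\CH_0/2$ is not a derived invariant of real threefolds, and neither is the unramified cohomology modulo $2$ in any degree at least four.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
We first give a formula for $s(X)$ in terms of Grothendieck groups, when $X$ is a surface. Next we compute the components of $X_P(\R)$ and $Y_P(\R)$ for a suitable space of quadrics $P$. We finish by twisting the powers of these two varieties.

\medskip
\textbf{The case of surfaces}

Derived equivalent varieties have the same dimension, and after taking a product with a projective space we may assume that it is two.

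Let $N(X_\C)\subset K_0(X_\C)$ be the radical of the Euler form, and let $N(X)$ be its inverse image in $K_0(X)$. By Proposition \ref{orlov}, an equivalence between $X$ and $Y$ induces an isomorphism $N(X)\simeq N(Y)$ and a $\sigma$-equivariant isomorphism $N(X_\C)\simeq N(Y_\C)$. The three numbers
$$a=\nu\big(N(X)\big),\qquad b=\nu\big(N(X_\C)^\sigma\big),\qquad c=\nu\big((N(X_\C)_{\rm div})^\sigma\big)$$
are therefore derived invariants. We are going to prove that they are finite and that
\begin{equation}\label{formula}
2^{s(X)-1}=\frac{a\sqrt c}{b}.
\end{equation}

On a smooth surface, the filtration of $K_0$ by the codimension of the support has graded pieces $\Z$, $\Pic$ and $\CH_0$ (\cite{Fu}, Example 15.3.6). By the Riemann--Roch Theorem, a class lies in $N(X)$ if and only if it has rank zero, numerically trivial determinant and Euler characteristic zero. Writing $\Pic^\tau$ for the group of numerically trivial line bundles, we obtain an exact sequence
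\begin{equation}\label{seq1}
0\to A_0(X)\to N(X)\xrightarrow{\ \det\ }\Pic^\tau(X)\to0,
\end{equation}
with the set-theoretic section $e(\mathcal L)=[\mathcal L]-[\OO_X]$. This section satisfies
\begin{equation}\label{cocycle}
e(\mathcal L\otimes\mathcal M)=e(\mathcal L)+e(\mathcal M)+c_1(\mathcal L)\cdot c_1(\mathcal M).
\end{equation}
The same holds over $\C$, where $e$ commutes with $\sigma$. The inverse image of $\Pic^0(X_\C)$ in $N(X_\C)$ has finite index and is an extension of divisible groups, so it is $N(X_\C)_{\rm div}$. Thanks to the section, taking invariants gives two more exact sequences
\begin{align}
0\to A_0(X_\C)^\sigma\to N(X_\C)^\sigma&\to\Pic^\tau(X_\C)^\sigma\to0,\label{seq2}\\
0\to A_0(X_\C)^\sigma\to (N(X_\C)_{\rm div})^\sigma&\to\Pic^0(X_\C)^\sigma\to0.\label{seq3}
\end{align}

Let $0\to M'\to M\to M''\to0$ be one of the sequences (\ref{seq1}), (\ref{seq2}) and (\ref{seq3}). Since $X$ has a real point, $\Pic^\tau(X)=\Pic^\tau(X_\C)^\sigma$, and this group contains $\Pic^0(X_\C)^\sigma$ with finite index. Hence $\nu(M')$ and $\nu(M'')$ are finite, by Theorem \ref{cti} and Proposition \ref{alb}. We claim that
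$$\nu(M)=\nu(M')\,\nu(M'').$$
For a fixed $\mathcal M\in M''$, the map $\mathcal L\mapsto c_1(\mathcal L)\cdot c_1(\mathcal M)$ is a homomorphism from $M''$ to $M'$, so it sends $M''_{\rm div}$ into $M'_{\rm div}$. It follows from (\ref{cocycle}) that $M'_{\rm div}+e(M''_{\rm div})$ is a subgroup of $M$. This subgroup is an extension of $M''_{\rm div}$ by $M'_{\rm div}$, hence it is divisible, and its index is $\nu(M')\nu(M'')$. The claim is proved.

Put $t=\nu(\Pic^\tau(X))$ and $r=s(\Alb_X)$. The claim, together with Theorem \ref{cti} and Proposition \ref{alb}, gives
$$a=2^{s(X)-1}\,t,\qquad b=r\,t,\qquad c=r^2.$$
This implies (\ref{formula}), and the first assertion.

\medskip
\textbf{The threefolds}

\smallskip
\textit{Choice of the quadrics.}

Consider the forms
$$Q_1=x_1^2+x_2^2+x_3^2,\qquad Q_2=x_1^2+x_2^2-x_3^2,$$
and the real vector space $P_0$ spanned by $Q_1$, $Q_2$, $x_4^2$, $x_4x_5$ and $x_5^2$. It contains a positive definite form. The real forms of rank three make up a manifold, whose tangent space at $Q_i$ consists of the forms vanishing on the kernel of $Q_i$. As $P_0$ restricts onto the space of all forms on this kernel, it is transverse to that manifold at $Q_1$ and at $Q_2$.

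Consequently, every real subspace $P$ of dimension five close enough to $P_0$ contains a positive definite form, a form of signature $(3,0)$ and a form of signature $(2,1)$. We choose such a $P$ general and defined over $\Q$, and we put $X=X_P$, $Y=Y_P$ and $H=H_P$. These threefolds $X$ and $Y$ are derived equivalent by Theorem \ref{HT}. In order to study their real loci, we make a real change of coordinates so that $P$ contains the identity matrix $I$.

\smallskip
\textit{The three sheets of the symmetroid.}

We use the description of a real determinantal hypersurface by eigenvalues, which is familiar for quartic surfaces \cite{DI}. Let $\lambda_1(A)\geq\cdots\geq\lambda_5(A)$ be the eigenvalues of a real symmetric matrix $A$. For $j=1,2,3$, let $H_j\subset H(\R)$ be the set of points represented by a non-zero matrix $A\in P$ with $\lambda_j(A)=0$. Since $\lambda_{6-j}(-A)=-\lambda_j(A)$, we have
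$$H(\R)=H_1\cup H_2\cup H_3 .$$
The set $H_j$ is the image, under the continuous map $A\mapsto[A-\lambda_j(A)I]$, of the unit sphere $S^3$ of the space of traceless matrices in $P$. So it is compact and connected.

No point of $H$ has rank less than three. Writing signatures up to the exchange of their two entries, the sets $H_j$ thus consist of the points with the following signatures:
$$H_1:\ (4,0),\ (3,0);\qquad H_2:\ (3,1),\ (3,0),\ (2,1);\qquad H_3:\ (2,2),\ (2,1).$$
In particular $H_1$ and $H_3$ are disjoint. By the choice of $P$ both meet $H_2$, so $H(\R)$ is connected.

\smallskip
\textit{The real locus of $Y$.}

The covering $Y\to H$ has a single point over each quadric of rank three, and this point is real if the quadric is. By Remark \ref{rulings}, the image of $Y(\R)$ is therefore $H_1\cup H_3$, and this image is the quotient of $Y(\R)$ by the covering involution. The quotient map is open and closed, so every connected component of the manifold $Y(\R)$ maps onto $H_1$ or onto $H_3$. Each of these two sets contains a quadric of rank three, which has only one preimage. Hence exactly one component lies over each of them, and $s(Y)=2$.

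\smallskip
\textit{The real locus of $X$.}

We use twice the following fact: if a continuous surjection between compact Hausdorff spaces has connected fibres and a connected target, then its source is connected. The space
$$Z=\big\{([A],x)\in H(\R)\times\PP^4(\R)\ :\ Ax=0\big\}$$
maps onto $H(\R)$, with real projective spaces as fibres. So $Z$ is connected, and so is its image $S$ in $\PP^4(\R)$.

A point $x$ belongs to $S$ if and only if the linear map $P\to\R^5$, $A\mapsto Ax$, is not injective. As $\dim P=5$, this means that the map is not surjective. Hence $S$ is also the image, under the first projection, of
$$\tilde X=\big\{(x,y)\in\PP^4(\R)\times\PP^4(\R)\ :\ {}^t\!yAx=0\ \text{ for all }A\in P\big\}.$$
The fibres of $\tilde X\to S$ are again real projective spaces, so $\tilde X$ is connected and non-empty.

Finally, a real point of $X$ is either a pair of real points or a pair $\{x,\bar x\}$ of conjugate points. The second case cannot occur, because $I\in P$ and ${}^t\bar x\,x>0$. Thus $\tilde X$ maps onto $X(\R)$, and $s(X)=1$. This proves the second assertion.

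\medskip
\textbf{Arbitrary numbers of components}

We keep the threefolds $X$ and $Y$, viewed over $\R$. For every $k\geq0$ we construct derived equivalent real varieties $X_k$ and $Y_k$ with
$$s(X_k)=1,\qquad s(Y_k)=k+1 .$$
For $k=0$ both are a point, and for $k=1$ they are $X$ and $Y$. For $k\geq2$, let $B'\to B$ be the torsor given by Proposition \ref{cover} for the group $\Sg_k$, and put $X_k=X_{B'}$ and $Y_k=Y_{B'}$. They are derived equivalent by Proposition \ref{twist}.

Every real point of $B$ lifts to a real point of $B'$, and such a lift identifies the corresponding fibre of $Y_k$ with $Y^k$ over $\R$. Therefore
$$Y_k(\R)=\big(Y(\R)^k\times B'(\R)\big)/\Sg_k .$$
Since $B'(\R)$ is connected, the components of $Y_k(\R)$ correspond to the orbits of $\Sg_k$ on $\pi_0(Y(\R))^k$. The set $\pi_0(Y(\R))$ has two elements, so there are $k+1$ orbits. In the same way $X_k(\R)$ is connected.

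The varieties $X_{n-1}\times Y_{m-1}$ and $Y_{n-1}\times X_{m-1}$ are derived equivalent by Proposition \ref{orlov}, and their real loci have $m$ and $n$ connected components respectively.
\end{proof}

\end{document}
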